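\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defini}[teo]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Ccal}{{\cal C}}
\newcommand{\Lcal}{{\cal L}}
\newcommand{\Xcal}{{\cal X}}
\newcommand{\Ocal}{{\cal O}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\bs}{\backslash}

\title{Dense special curves with finite monodromy.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $S=\Gamma\bs X$ be a smooth, compact, connected Shimura variety over $\CC$. Its special subvarieties are dense. One expects those which satisfy an additional, atypical, condition to lie in a proper subvariety. Clozel and Ullmo \cite{CU} proved a statement of this kind by showing that strongly special subvarieties equidistribute. The Andr\'e--Oort conjecture is now a theorem \cite{PST}, and so is the geometric part of the Zilber--Pink conjecture \cite{DR}, \cite{BKU}. For recent work on its arithmetic part see \cite{Pa}, \cite{ADEF} and the references given there.

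We consider the strongest condition that can be put on the fundamental group. Let $N$ be a normal subgroup of $\Gamma=\pi_1(S)$. An irreducible subvariety has {\it finite monodromy modulo $N$} if the fundamental group of its normalization has finite image in $\Gamma/N$. This makes sense on any smooth projective variety. Campana \cite{Ca} and Koll\'ar (\cite{Ko1}, \cite{Ko2} chap.~3) attach to $N$ a dominant rational map ${\rm sh}_N$ with connected fibres, the Shafarevich map, which is defined and proper over a Zariski open subset of its image. It contracts an irreducible subvariety through a {\it very general} point exactly when that subvariety has finite monodromy modulo $N$. A countable union of proper subvarieties is excluded in this statement.

When $N$ is the kernel of a reductive linear representation, Eyssidieux \cite{Ey} proved that ${\rm sh}_N$ is a morphism and that nothing has to be excluded. See \cite{EKPR}, \cite{BBT} for other linear representations. In that case, if the curves with finite monodromy are Zariski dense, then they cover the variety. It is natural to ask whether this holds for every $N$, or equivalently in the birational case, whether ``very general'' can be replaced by ``general''. We show that it does not. We know of no earlier counterexample.

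The varieties we use are the following. Let $F\neq\QQ$ be a totally real field and $E/F$ a CM extension. Let $V$ be a hermitian space over $E$, of signature $(n,1)$ at one real place of $F$ and definite at the others. Let $\Gamma$ be a torsion free congruence subgroup of $SU(V)$ and $X$ the complex ball of dimension $n$. The main result is

\begin{teo}\label{teo1}
Suppose $n\geq 64$ and let $S=\Gamma\bs X$. There is a normal subgroup $N$ of $\Gamma$ with the following properties.

a) No subvariety of positive dimension through a very general point of $S$ has finite monodromy modulo $N$. In other words ${\rm sh}_N$ is birational.

b) The union of the special curves with finite monodromy modulo $N$ is dense in $S$ for the complex topology.
\end{teo}

Theorem \ref{teo1} follows from an equidistribution statement. We write $\mu_Z$ for the canonical probability measure of a special subvariety $Z$.

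\begin{teo}\label{teo2}
Suppose $n\geq 64$. There are special curves $Z_j\subset S$ and normal subgroups $N_1\subset N_2\subset\cdots$ of $\Gamma$ such that:

a) $\mu_{Z_j}$ converges weakly to $\mu_S$;

b) $Z_j$ has finite monodromy modulo $N_j$;

c) $\Gamma/N_j$ is an infinite hyperbolic group, and $N_j$ contains no non-trivial finitely generated normal subgroup of $\Gamma$.
\end{teo}

To obtain Theorem \ref{teo1}, take $N=\bigcup N_j$. Part (b) is clear. Let $\Delta\subset\Gamma$ be the image of the fundamental group of a very general fibre of ${\rm sh}_N$. It is finitely generated. It is normal, because ${\rm sh}_N$ is a fibre bundle on a Zariski open subset of $S$, whose fundamental group maps onto $\Gamma$. The group $\Delta\cap N$ has finite index in $\Delta$, so it is finitely generated and lies in some $N_j$. By Theorem \ref{teo2}(c) it is trivial, so $\Delta$ is finite. As $X$ contains no compact subvariety of positive dimension, the fibre is a point.

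The same $N$ has a further property.

\begin{cor}\label{cor3}
A holomorphic map on a connected open subset of $S$ which is locally constant along the curves $Z_j$ is constant. Every continuous plurisubharmonic function on the Galois covering $N\bs X$ is constant, although the group $\Gamma/N$ is not amenable.
\end{cor}

The scope of these results should be made clear. Our group $N$ is not normally generated by finitely many elements. We prove nothing about the absolute case $N=\{1\}$, nor about the Zilber--Pink conjecture itself. The bound $64$ comes from the method and we do not expect it to be optimal.

\bigskip

The proof treats special curves as random relations. The inductive scheme is modelled on Gromov's construction of groups containing expanders \cite{Gr}, with Hecke translates in place of random labellings. Equidistribution is the main difficulty: $Z_j$ must follow the earlier curves for arbitrarily long times, so the relations cannot satisfy a small cancellation condition all at once. We control instead the exponent of convergence of $N_j$, in the spirit of the work of Champetier and Ollivier on cogrowth (see \cite{Ol}).

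The second section contains the group theory. Agol, Groves and Manning have shown how to make a quasiconvex surface subgroup of a hyperbolic group finite. We prove that this can be done with almost no increase of the exponent. The third section recalls the special curves and the spectral gap of Hecke operators. In the fourth we show that, when the exponent of $N_j$ is small, most Hecke translates of a fixed curve remain quasiconvex modulo $N_j$, and we conclude.

\section{Preliminaries on groups}\label{section2}

{\bf Notation.} Let $G=SU(n,1)$, let $o\in X$ and let $K$ be its stabilizer. We normalize the metric $d$ of $X$ to have curvature in $[-4,-1]$. Spheres of radius $r\geq1$ have volume comparable to $e^{2nr}$ in $X$, and to $e^{2r}$ in a complex geodesic. In this section $\Gamma$ is any torsion free cocompact lattice of $G$.

For a subgroup $A$ of $\Gamma$, let $\delta(A)$ be the exponent of convergence of $\sum_{\gamma\in A}e^{-s\,d(o,\gamma o)}$. It is monotone in $A$ and invariant under conjugation and commensurability, and $\delta(\Gamma)=2n$. Let $\lambda(A)$ be the bottom of the spectrum of $A\bs X$, that is, the infimum of $\int|\nabla f|^2/\int f^2$ over non-zero smooth $f$ with compact support.

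\begin{teo}[Elstrodt, Patterson, Sullivan, Corlette \cite{Co}]\label{EPSC}
One has $\lambda(A)=n^2$ if $\delta(A)\leq n$, and $\lambda(A)=\delta(A)(2n-\delta(A))$ otherwise.
\end{teo}

\begin{defini}
A subgroup $A\subset\Gamma$ is {\rm sparse} if $\delta(A)<1.1\,n$, or equivalently if $\lambda(A)>0.99\,n^2$. A normal subgroup $N$ is {\rm admissible} if it is sparse, if $\Gamma/N$ is hyperbolic, and if $N$ contains no non-trivial finitely generated normal subgroup of $\Gamma$.
\end{defini}

A sparse subgroup has infinite index. The trivial subgroup is admissible.

\subsection{Dehn fillings.}

Let $\Pi$ be a hyperbolic group and $B$ a quasiconvex subgroup. The {\it height} of $B$ is the largest number of distinct cosets $g_iB$ such that $\bigcap g_iBg_i^{-1}$ is infinite. It is finite, and it is zero exactly when $B$ is finite. We use the term {\it virtually special} in the sense of Haglund and Wise, for compact cube complexes. It is unrelated to special subvarieties, and we only need to know that closed surface groups have this property.

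Let $P_1,\dots,P_r$ be finitely generated subgroups of $\Pi$, and fix a finite generating set of $\Pi$ containing generators of each $P_i$. The {\it cusped graph} is obtained from the Cayley graph by attaching a horoball to each coset $C$ of each $P_i$. This horoball has vertices $(g,m)$, with $g\in C$ and $m\geq0$, and $(g,0)$ is identified with $g$. The vertex $(g,m)$ is joined to $(g,m+1)$, and to $(g',m)$ when $g^{-1}g'$ has length at most $2^m$ in $P_i$. The integer $m$ is the {\it depth}. In quotients of $\Pi$ we always use the images of the chosen generators.

The next theorem collects the known facts that we need.

\begin{teo}[Agol--Groves--Manning, Wise, Sun]\label{AGM}
Let $B$ be an infinite, quasiconvex, virtually special subgroup of a hyperbolic group $\Pi$. There are subgroups $P_1,\dots,P_r$ with $r\geq1$, each quasiconvex and with a subgroup of finite index contained in $B$, a constant $c$, and a sequence of surjections $\pi_k:\Pi\to\Pi_k$, with the following properties. Put $B_k=\pi_k(B)$.

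a) $\Pi_k$ is hyperbolic and the $\pi_k(P_i)$ are finite. The subgroup $B_k$ is quasiconvex, virtually special, and of smaller height than $B$.

b) If $A$ is one of $B,P_1,\dots,P_r$ and $g\notin A$, then $\pi_k(g)\notin\pi_k(A)$ for all large $k$.

c) The cusped graph $\Xcal_k$ of $\Pi_k$ relative to the $\pi_k(P_i)$ is $c$-hyperbolic. It contains a non-empty, $B_k$-invariant, $c$-quasiconvex set of vertices $\Ccal_k$, whose elements of depth $m$ lie within $m+c$ of $B_k$.

d) $\ker\pi_k$ is a free product of non-trivial groups indexed by $\coprod_i\Pi_k/\pi_k(P_i)$.
\end{teo}

The $\pi_k$ are longer and longer $B$-fillings of the peripheral structure induced by $B$. Part (a), and part (b) for $A=B$, form the inductive step in the proof of Theorem A.1 of the appendix to \cite{Ag}, which uses Wise's malnormal special quotient theorem. In (c), $\Ccal_k$ is the image of the cusped graph of $B$. The independence of $c$ from $k$ is in \cite{AGM} (Proposition 2.3 and the proof of Proposition 4.3). See the appendix to \cite{Ag} and \cite{GM} for groups with torsion. Part (b) for $A=P_i$ is the same separation statement for the relatively quasiconvex subgroup $P_i$ (\cite{GM}, \S4). Part (d) is the Cohen--Lyndon property \cite{Su}.

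We keep this notation. Let $\Lcal_k$ be the disjoint union of $\{B_k\}$ and of the sets $\Pi_k/\pi_k(P_i)$. Its elements are subsets of $\Pi_k$, and $B_k$ acts on it. The next lemma adapts the usual averaging proof of property A for hyperbolic graphs (see \cite{Oz}). What matters is that $R$ does not depend on $k$.

\begin{lem}\label{partition}
For every $\varepsilon>0$ there is $R$ such that, for every $k$, there is a $B_k$-equivariant map $\zeta$ from $\Pi_k$ to the finitely supported probability measures on $\Lcal_k$ satisfying:

1) $\|\zeta(x)-\zeta(x')\|_1\leq\varepsilon$ when $x,x'$ are adjacent in the Cayley graph;

2) if $\zeta(x)(C)>0$, the word distance from $x$ to $C$ is at most $R$.
\end{lem}

{\it Proof.} Give each vertex $v$ of $\Xcal_k$ a label $\ell(v)\in\Lcal_k$. If $v$ has positive depth, $\ell(v)$ is the coset of its horoball. Otherwise $\ell(v)=v\,\pi_k(P_1)$. Let $\beta$ be the distance to $\Ccal_k$ in $\Xcal_k$, and let $m$ be a large integer.

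Let $x\in\Pi_k$ with $\beta(x)\geq4m$, and let $J(x)$ be the set of the $m$ integers in $[\beta(x)-3m,\beta(x)-2m)$. For $1\leq i\leq m$ and $b\in J(x)$, let $A(x,i,b)$ be the set of vertices $v$ with $\beta(v)=b$ which lie on a shortest path to $\Ccal_k$ from some vertex $y$ at distance at most $i$ from $x$. This set is not empty.

Its diameter is bounded in terms of $c$ alone. Indeed, let $[x,p]$ and $[y,p']$ be shortest paths to $\Ccal_k$. The distance from $x$ to $y$ is less than $\beta(x)+\beta(y)$ and $\Ccal_k$ is quasiconvex, so $p$ and $p'$ are at bounded distance. On $[x,y]$ one has $\beta\geq b+m$. The quadrilateral $x,y,p',p$ is thin and $m$ is large. Hence the point of level $b$ on $[y,p']$ is at bounded distance from $[x,p]$, and so from the point of level $b$ on $[x,p]$.

A set of bounded diameter either lies in one horoball at positive depth, or has bounded depth. At bounded depth the valence of $\Xcal_k$ is bounded independently of $k$. Therefore $\ell(A(x,i,b))$ has at most $M$ elements, with $M$ independent of $k$ and $m$. Put
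$$
\xi(x)=\frac1{m^2}\sum_{i=1}^m\ \sum_{b\in J(x)}{\bf 1}_{\ell(A(x,i,b))},\qquad\mbox{so that }\|\xi(x)\|_1\geq1.
$$
Let $x'$ be adjacent to $x$, with $\beta(x')\geq 4m$. Then $A(x,i,b)\subset A(x',i+1,b)$ whenever $i<m$ and $b\in J(x)\cap J(x')$. This accounts for all but at most $2m$ terms of $\xi(x)$. By symmetry $\|\xi(x)-\xi(x')\|_1\leq4M/m$.

Let $w(x)$ be $0$ if $\beta(x)\leq5m$, be $1$ if $\beta(x)\geq6m$, and be affine in $\beta(x)$ in between. Set
$$
\zeta(x)=(1-w(x))\,{\bf 1}_{\{B_k\}}+w(x)\,\xi(x)/\|\xi(x)\|_1.
$$
This map is $B_k$-equivariant, and it satisfies (1) as soon as $(8M+2)/m\leq\varepsilon$. If $\zeta(x)(C)>0$, then $x$ is within $12m+c$ of $C$ in $\Xcal_k$. For $C=B_k$ this uses Theorem \ref{AGM}(c). Two elements of $\Pi_k$ at distance $l$ in $\Xcal_k$ are at word distance at most $l2^l$, which gives (2).

\begin{prop}\label{spectre}
Let $\rho:\Gamma\to\Pi$ be a surjection such that $\rho^{-1}(B)$ is sparse, and let $\rho_k=\pi_k\rho$. Then $\rho_k^{-1}(B_k)$ is sparse for all large $k$.
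\end{prop}

{\it Proof.} Fix a small $\varepsilon>0$ and take $R$ and $\zeta$ from Lemma \ref{partition}. Fix a smooth function $\theta\geq0$ on $X$, with compact support, such that $\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}z)=1$. Consider
$$
\eta(z)=\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}z)\sqrt{\zeta(\rho_k\gamma)}\ \in\ \ell^2(\Lcal_k).
$$
The elements $\gamma$ which contribute near a given $z$ are at bounded word distance from each other, and $\|\sqrt\zeta-\sqrt{\zeta'}\|_2^2\leq\|\zeta-\zeta'\|_1$. So $\|\eta\|=1+O(\sqrt\varepsilon)$ and $\|\nabla\eta\|=O(\sqrt\varepsilon)$. The coordinates $\chi_C$ of $\eta/\|\eta\|$ therefore satisfy
$$
\sum_C\chi_C^2=1,\qquad\sum_C|\nabla\chi_C|^2\leq c_1\varepsilon,
$$
with $c_1$ independent of $k$ and $\varepsilon$. They are permuted by $\widetilde B_k=\rho_k^{-1}(B_k)$.

Let $f$ be a smooth function with compact support on $\widetilde B_k\bs X$. For $C\in\Lcal_k$, let $A_C$ be the stabilizer of $C$ in $\widetilde B_k$. The family $(\chi_C)$ is locally finite, so $f_C=\chi_Cf$ has compact support on $A_C\bs X$. Summing over representatives of $B_k\bs\Lcal_k$ and unfolding, we get
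\begin{equation}\label{IMS}
\sum_C\int f_C^2=\int f^2,\qquad
\sum_C\int|\nabla f_C|^2\leq\int|\nabla f|^2+c_1\varepsilon\int f^2.
\end{equation}

Write $C=\pi_k(gA)$, where either $A=B$ and $g=1$, or $A=P_i$. Let $\widetilde C=\rho^{-1}(gA)$. Its stabilizer in $\Gamma$ is $\widetilde A=\rho^{-1}(gAg^{-1})$. Let $U$ be the open $R'$-neighbourhood of $\widetilde Co$ in $X$. By property (2) we can choose $R'$, independent of $k$ and $C$, so that the support of $\chi_C$ lies in $(\ker\rho_k)U\subset A_CU$.

Suppose that $\gamma\in A_C$ and that $\gamma U$ meets $U$. There are $u,u'\in\widetilde C$ such that $u^{-1}\gamma u'$ lies in a finite subset of $\Gamma$ which depends only on $R'$. Since $\gamma$ stabilizes $C$, we have $\rho_k(u^{-1}\gamma u')\in\pi_k(A)$. For $k$ large, independently of $C$, Theorem \ref{AGM}(b) gives $\rho(u^{-1}\gamma u')\in A$, that is, $\gamma\in\widetilde A$.

Put $A'=A_C\cap\widetilde A$. We have shown that $A'\bs U$ embeds in $A_C\bs X$, and its image contains the support of $f_C$. So $f_C$ lifts to $A'\bs X$ with the same integrals. As $A$ has a subgroup of finite index in $B$, we have $\delta(A')\leq\delta(\widetilde A)\leq\delta(\rho^{-1}(B))$. By Theorem \ref{EPSC},
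$$
\int|\nabla f_C|^2\geq\lambda(\rho^{-1}(B))\int f_C^2 .
$$
With (\ref{IMS}) this gives $\lambda(\widetilde B_k)\geq\lambda(\rho^{-1}(B))-c_1\varepsilon$, which exceeds $0.99\,n^2$ if $\varepsilon$ is small.

\begin{prop}\label{tuer}
Let $N$ be admissible. Let $\Lambda\subset\Gamma$ be a subgroup whose image in $\Gamma/N$ is quasiconvex and virtually special, and suppose that $\Lambda N$ is sparse. Then $\Lambda$ has finite image in $\Gamma/N'$ for some admissible $N'\supset N$.
\end{prop}

{\it Proof.} We argue by induction on the height of the image $B$ of $\Lambda$ in $\Pi=\Gamma/N$. If it is zero, take $N'=N$. Otherwise let $N''=\ker\rho_k$ with $k$ large. By Proposition \ref{spectre}, $\Lambda N''$ is sparse, and so is $N''$. In particular $\Pi_k$ is infinite. By Theorem \ref{AGM}(a) and (d), $N''/N$ is then a free product of infinitely many non-trivial groups.

A finitely generated normal subgroup of such a product is trivial. Indeed it lies in the product of finitely many factors, and this product meets its conjugate by a non-trivial element of another factor trivially. So a finitely generated normal subgroup of $\Gamma$ contained in $N''$ lies in $N$, and is trivial. Thus $N''$ is admissible, and by Theorem \ref{AGM}(a) the induction hypothesis applies to $N''$ and $\Lambda$.

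\subsection{The Green distance.}

Let $N$ be admissible. Fix $s$ with $\max(n,\delta(N))<s<1.1\,n$, and put
$$
\Theta(x,y)=\sum_{\gamma\in N}e^{-s\,d(x,\gamma y)},\qquad D(x,y)=-\log\Theta(x,y).
$$
The function $D$ is symmetric, and it is $N$-invariant and $s$-Lipschitz in each variable. Since $N$ is normal, it is invariant under the diagonal action of $\Gamma$. If $d_N$ is the distance of $N\bs X$, then
\begin{equation}\label{DdN}
D\leq s\,d_N\leq s\,d.
\end{equation}
Part (c) of the next lemma is the analogue of the hyperbolicity of the Green metric of a random walk \cite{BHM}.

\begin{lem}\label{green}
a) $\Theta$ is bounded.

b) The mean of $\Theta(x,\cdot)$ on the sphere of centre $x$ and radius $r$ is $O(e^{-0.9\,nr})$, uniformly in $x$.

c) There is $c_0\geq0$ such that, for all $x,y,z,w$,
$$
D(x,y)+D(z,w)\leq\max\{D(x,z)+D(y,w),\ D(x,w)+D(y,z)\}+c_0 .
$$
\end{lem}

{\it Proof.} Let $\Delta_X$ be the positive Laplacian. The Green function of $\Delta_X-s(2n-s)$ on $X$ is comparable to $e^{-sd}$ for $d\geq1$. So the Green function $\cal G$ of this operator on $N\bs X$ is comparable to $\Theta$ for $d_N\geq1$. By Theorem \ref{EPSC} we have $s(2n-s)<\lambda(N)$. Hence the operator is coercive, and $\cal G$ is the kernel of a bounded operator on $L^2(N\bs X)$. Testing it against the characteristic functions of two small balls bounds $\Theta$ for $d_N\geq3$. For $d_N\leq3$ the bound follows from the cocompactness of $\Gamma$. This proves (a).

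For $z\in X$, let $b$ be the Busemann function of a ray from $x$ through $z$, with $b(x)=0$. Then $d(y,z)\geq b(y)-b(z)=b(y)+d(x,z)$. The mean of $e^{-sb}$ on the sphere of centre $x$ and radius $r$ is a spherical function, and it is $O(e^{-(2n-s)r})$ because $s>n$. Summing over $z\in Nx$, we see that the mean in (b) is $O(\Theta(x,x)e^{-(2n-s)r})$. This proves (b).

The manifold $N\bs X$ has bounded geometry, and it is Gromov hyperbolic because $\Gamma/N$ is. Ancona's theorem (\cite{An}, chap.~V, \S6) then says that ${\cal G}(x,z)$ is comparable to ${\cal G}(x,y){\cal G}(y,z)$ when $y$ lies on a minimizing geodesic from $x$ to $z$, at distance at least $1$ from both. As $D$ is Lipschitz, it follows that
$$
D(x,z)=D(x,y)+D(y,z)+O(1)
$$
whenever $y$ is at bounded distance from such a geodesic.

Any four points of $N\bs X$ can be numbered $x_1,\dots,x_4$ so that, for some points $u$ and $v$, the geodesic $[x_1,x_2]$ passes near $u$, the geodesic $[x_3,x_4]$ passes near $v$, and the other four pass near $u$ and then near $v$. Let $L=D(x_1,u)+D(x_2,u)+D(x_3,v)+D(x_4,v)$. Up to $O(1)$, the three sums in (c) are $L$, $L+2D(u,v)$ and $L+2D(u,v)$, in some order. By (a), $D(u,v)$ is bounded below. This proves (c).

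\medskip

We shall use (c) through the following classical consequence.

\begin{lem}\label{chaine}
Let $a>0$, and let $x_0,x_1,\dots$ be points such that, for all $i\geq1$,
$$
D(x_{i-1},x_{i+1})\geq\max\{D(x_{i-1},x_i),D(x_i,x_{i+1})\}+c_0+a .
$$
Then $D(x_0,x_{m+1})\geq D(x_0,x_m)+a$ for all $m\geq1$.
\end{lem}

{\it Proof.} The case $m=1$ is clear. For $m\geq2$, let $\sigma=D(x_0,x_m)+D(x_{m-1},x_{m+1})$. By induction and by hypothesis, $\sigma>D(x_0,x_{m-1})+D(x_m,x_{m+1})+c_0$. Lemma \ref{green}(c) then forces $\sigma\leq D(x_0,x_{m+1})+D(x_{m-1},x_m)+c_0$, and the hypothesis for $i=m$ gives the result.

\section{Special curves of ball quotients}

\subsection{Preliminaries}

We return to the situation of the introduction. Let $\GG=SU(V)$, and write $\Gamma=\GG(F)\cap K_f$ with $K_f$ compact and open in $\GG(\AAA_{F,f})$. The space $\Omega=\Gamma\bs G$ is compact. Let $\mu$ be its invariant probability measure.

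Fix a hermitian plane $W\subset V$ of signature $(1,1)$ at the distinguished place, and let $H=SU(1,1)\subset G$ be the corresponding group. Take $o$ on the complex geodesic $X_H$ preserved by $H$. Let $(a_t)$ be a one-parameter subgroup of $H$ which translates at unit speed along a geodesic through $o$. The group $H$ is transitive on the unit tangent vectors of $X_H$. We fix Haar measures on $G$ and $H$.

For $\alpha\in\GG(F)$, the group $\Lambda_\alpha=\Gamma\cap\alpha H\alpha^{-1}$ is a closed surface group, and the orbit $O=\Gamma\bs\Gamma\alpha H$ is compact. We call it a {\it special orbit} and write $\nu_O$ for its $H$-invariant probability measure. The map $\Gamma g\mapsto\Gamma go$ sends $O$ onto a special curve $Z$, and it sends $\nu_O$ to $\mu_Z$ and $\mu$ to $\mu_S$. The fundamental group of the normalization of $Z$ is the stabilizer of $\alpha X_H$ in $\Gamma$, and it contains $\Lambda_\alpha$ with finite index. We write $\nu_0$ for the measure of the orbit with $\alpha=1$.

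\subsection{Hecke translates}

Let $\pp$ be a prime of $F$ which splits in $E$, of norm $q$ and with uniformizer $\varpi$. After discarding finitely many $\pp$, we have $\GG(F_\pp)=SL_{n+1}(F_\pp)$ and $K_f=SL_{n+1}(\Ocal_\pp)\times K^\pp$, and $\Lambda_1$ lies in a standard block $SL_2(\Ocal_\pp)$. Let $b_\pp$ be the diagonal matrix with $\lfloor\frac{n+1}2\rfloor$ entries $\varpi^{-1}$, as many entries $\varpi$, and one entry $1$ if $n$ is even. Put $\Sigma=\GG(F)\cap K_fb_\pp K_f$. By strong approximation, $\Gamma\bs\Sigma=K_f\bs K_fb_\pp K_f$. The Hecke operator
$$
T_\pp f(\Gamma g)=\frac1{|\Gamma\bs\Sigma|}\sum_{\alpha\in\Gamma\bs\Sigma}f(\Gamma\alpha g)
$$
commutes with right translations. Parts (a) and (b) below follow Clozel, Oh and Ullmo \cite{COU}.

\begin{lem}\label{hecke}
With implied constants independent of $\pp$:

a) $\|T_\pp f-\mu(f)\|_2\ll q^{-n/2}\|f\|_2$ for $f\in L^2(\Omega)$.

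b) If $f$ is continuous, then $T_\pp f\to\mu(f)$ uniformly as $q\to\infty$.

c) The measure $f\mapsto\nu_0(T_\pp f)$ is a convex combination $\sum_Ow_O\nu_O$, where the $O$ are special orbits of volume $\ll q^6$.
\end{lem}

{\it Proof.} By strong approximation, $\GG(F_\pp)$ has no invariant vector orthogonal to the constants in $L^2(\GG(F)\bs\GG(\AAA_F))$. Oh's theorem (\cite{Oh}, Theorem 1.1) therefore applies. It bounds the coefficient at $b_\pp^{\pm1}$ of two unit vectors fixed by $SL_{n+1}(\Ocal_\pp)$ by a product of values of the Harish-Chandra function $\Xi$ of $PGL_2(F_\pp)$, one for each root in a strongly orthogonal system. Pairing each entry $\varpi^{-1}$ with an entry $\varpi$ gives at least $n/2$ factors, each equal to $\Xi({\rm diag}(\varpi^2,1))\leq3/q$. This proves (a). The functions $T_\pp f$ are equicontinuous on the compact space $\Omega$, so (b) follows from (a).

The measure in (c) is an $H$-invariant probability measure carried by the orbits $\Gamma\bs\Gamma\alpha H$ with $\alpha\in\Sigma$. The principal congruence subgroup of level $\pp^2$ acts trivially on the right on $K_f\bs K_fb_\pp K_f$. So $\Lambda_1$ acts on $\Gamma\bs\Sigma$ through $SL_2(\Ocal_\pp/\pp^2)$, which has fewer than $q^6$ elements. Hence $\Lambda_1\cap\alpha^{-1}\Gamma\alpha$ has index at most $q^6$ in $\Lambda_1$. This bounds the volume.

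\section{Proof of the theorems}

\subsection{The Green function along a Hecke translate}

Let $N$ be admissible, and let $s$, $\Theta$ and $D$ be as in Section \ref{section2}. Implied constants may depend on $N$ and $s$, but not on $\pp$. Put
$$
t=\tfrac16\log q,\qquad\varphi(\Gamma g)=\Theta(go,ga_{2t}o).
$$
Since $\Theta$ is $\Gamma$-invariant, $\varphi$ is a function on $\Omega$. We say that a property holds for {\it most} orbits if the orbits of Lemma \ref{hecke}(c) for which it fails have total weight $\sum w_O$ tending to $0$ as $q\to\infty$.

\begin{lem}\label{sup}
For most orbits $O$, one has $\sup_O\varphi\leq e^{(41-1.8\,n)t}$.
\end{lem}

{\it Proof.} The group $K$ is transitive on the spheres of centre $o$, so Lemma \ref{green}(b) gives $\mu(\varphi)\ll e^{-1.8\,nt}$. As $\varphi$ is bounded, it follows that $\|\varphi\|_2\ll e^{-0.9\,nt}$. Let
$$
U_t=\{u\in G:\ d(uo,o)\leq1,\ \ d(ua_{2t}o,a_{2t}o)\leq1\}.
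$$
If $d(uo,o)\leq1/2$, the sphere of centre $uo$ and radius $2t$ passes within $1/2$ of $a_{2t}o$. So the proportion of the coset $uK$ which lies in $U_t$ is $\gg e^{-4nt}$. The same argument applies in $H$. Therefore
$$
\vol_G(U_t)\gg e^{-4nt},\qquad\vol_H(U_t\cap H)\gg e^{-4t}.
$$
The sets $U_t$ lie in a fixed compact set and $\Omega$ is compact. So the maps $U_t\to\Omega$, $u\mapsto xu$, have fibres of bounded size.

For $x\in\Omega$ and $u\in U_t$ we have $\varphi(x)\leq e^{2s}\varphi(xu)$, because $D$ is $s$-Lipschitz. The function $T_\pp\varphi$ satisfies the same inequality. Average it over $U_t$, then use the Cauchy--Schwarz inequality and Lemma \ref{hecke}(a). Since $q^{-n/2}=e^{-3nt}$, we get for every $x$
$$
T_\pp\varphi(x)\ll\mu(\varphi)+\vol_G(U_t)^{-1/2}\,\|T_\pp\varphi-\mu(\varphi)\|_2
\ll e^{-1.8\,nt}+e^{(2-3-0.9)nt}.
$$
Hence $\sum_Ow_O\nu_O(\varphi)\ll e^{-1.8\,nt}$.

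Now let $x\in O$, and average the inequality for $\varphi$ over $U_t\cap H$. By Lemma \ref{hecke}(c),
$$
\varphi(x)\ll q^6e^{4t}\,\nu_O(\varphi)=e^{40t}\,\nu_O(\varphi).
$$
So $\sum_Ow_O\sup_O\varphi\ll e^{(40-1.8\,n)t}$. The orbits which violate the bound of the lemma thus have total weight $\ll e^{-t}$.

\begin{lem}\label{equi}
Let $f$ be a continuous function on $\Omega$ and let $\varepsilon>0$. For most orbits $O$, one has $|\nu_O(f)-\mu(f)|\leq\varepsilon$.
\end{lem}

{\it Proof.} Let $f_L(x)=L^{-1}\int_0^Lf(xa_u)\,du$. Then $\nu_O(f)=\nu_O(f_L)$, so
$$
\sum_Ow_O|\nu_O(f)-\mu(f)|\leq\nu_0\big(T_\pp|f_L-\mu(f)|\big).
$$
By Lemma \ref{hecke}(b), the right-hand side tends to $\|f_L-\mu(f)\|_1$ as $q\to\infty$. This is arbitrarily small for $L$ large, because $(a_u)$ is ergodic on $(\Omega,\mu)$ by Moore's theorem.

\subsection{Special curves which remain quasiconvex}

From now on $n\geq64$.

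\begin{prop}\label{courbe}
Let $N$ be admissible, let $f_1,\dots,f_j$ be continuous functions on $\Omega$, and let $\varepsilon>0$. There is a special orbit $O=\Gamma\bs\Gamma\alpha H$ such that:

a) $|\nu_O(f_i)-\mu(f_i)|\leq\varepsilon$ for $1\leq i\leq j$;

b) $\Lambda_\alpha$ embeds in $\Gamma/N$ as a quasiconvex subgroup;

c) $\Lambda_\alpha N$ is sparse.
\end{prop}

{\it Proof.} Take $q$ large. By Lemmas \ref{sup} and \ref{equi}, some orbit $O$ satisfies (a) and $\sup_O\varphi\leq e^{(41-1.8\,n)t}$. Let $Y=\alpha X_H$. Every geodesic of $Y$ has the form $u\mapsto ga_uo$ with $\Gamma g\in O$. Put $x_i=ga_{it}o$. The bound on $\varphi$ and (\ref{DdN}) give
$$
D(x_{i-1},x_{i+1})\geq(1.8\,n-41)t,\qquad D(x_i,x_{i+1})\leq1.1\,nt .
$$
The difference of the two bounds is $(0.7\,n-41)t\geq3.8\,t$. It exceeds $3t+c_0$ for $q$ large, because $c_0$ does not depend on $\pp$. Lemma \ref{chaine} gives $D(x_0,x_m)\geq D(x_0,x_1)+3t(m-1)$. As $D$ is Lipschitz and bounded below, there is a constant $c_2$, depending on $t$, such that
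\begin{equation}\label{progres}
D(y,y')\geq3\,d(y,y')-c_2\qquad\mbox{for all }y,y'\in Y.
\end{equation}

By (\ref{DdN}) and (\ref{progres}), the map $Y\to N\bs X$ is a quasi-isometric embedding. The group $\Lambda_\alpha$ acts properly and cocompactly on $Y$, and $\Gamma/N$ does so on $N\bs X$. Hence $\Lambda_\alpha\to\Gamma/N$ has quasiconvex image and finite kernel. The kernel is trivial because $\Gamma$ is torsion free. This proves (b).

For $y\in Y$, inequality (\ref{progres}) also gives
$$
\sum_{\gamma\in\Lambda_\alpha N}e^{-s\,d(y,\gamma y)}=\sum_{h\in\Lambda_\alpha}\Theta(y,hy)\leq e^{c_2}\sum_{h\in\Lambda_\alpha}e^{-3\,d(y,hy)} .
$$
The last sum is finite, since discs of radius $r$ in $Y$ have area $O(e^{2r})$. So $\delta(\Lambda_\alpha N)\leq s<1.1\,n$, which is (c).

\subsection{End of the proof}

{\it Proof of Theorem \ref{teo2}.} Fix a sequence $(f_i)$ which is dense in the space of continuous functions on $\Omega$. Start with the admissible subgroup $N_0=\{1\}$. Suppose that an admissible $N_{j-1}$ has been constructed. Apply Proposition \ref{courbe} to $N_{j-1}$, to $f_1,\dots,f_j$ and to $\varepsilon=1/j$. We obtain a special orbit $O_j=\Gamma\bs\Gamma\alpha_jH$. Let $Z_j$ be its image in $S$.

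The image of $\Lambda_{\alpha_j}$ in $\Gamma/N_{j-1}$ is a quasiconvex closed surface group, hence virtually special, and $\Lambda_{\alpha_j}N_{j-1}$ is sparse. By Proposition \ref{tuer} there is an admissible $N_j\supset N_{j-1}$ such that $\Lambda_{\alpha_j}$ has finite image in $\Gamma/N_j$. This gives (b) and (c). Finally $\nu_{O_j}$ converges weakly to $\mu$, and projecting to $S$ gives (a).

\medskip

{\it Proof of Corollary \ref{cor3}.} Let $\psi$ be a continuous map from an open subset of $X$ to a Hausdorff space, which is locally constant along the lifts of the $Z_j$. Since $\nu_{O_j}\to\mu$, every $g\in G$ is a limit of elements $g_j$ with $\Gamma g_j\in O_j$. Suppose that the ball of centre $go$ and radius $2r$ lies in the domain of $\psi$. For $j$ large, $\psi$ is constant on the disc of centre $g_jo$ and radius $r$ in $g_jX_H$. Passing to the limit, it is constant on the disc of centre $go$ and radius $r$ in $gX_H$. As $g$ varies in a coset of $K$, these discs fill a ball. So $\psi$ is locally constant.

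This proves the first assertion. It also proves the second, because the irreducible components of the preimage of $Z_j$ in $N\bs X$ are compact, and a plurisubharmonic function is constant on each of them.

Finally, $N$ is the increasing union of the $N_j$. So a relatively compact open subset of $N\bs X$ lifts isometrically to $N_j\bs X$ for $j$ large, and $\lambda(N)\geq0.99\,n^2>0$. By Brooks's theorem \cite{Br}, a Galois covering of a compact manifold with amenable group has $\lambda=0$. Hence $\Gamma/N$ is not amenable.

\end{document}
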